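\documentclass[a4paper, notitlepage]{amsart}
\usepackage{amsmath, amssymb, amsthm, url, a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theor}{Theorem}

\begin{document}

\title{Level raising and the Eisenstein family}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
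We give a short proof of Newton's theorem that the $l$-new locus in the residually irreducible part of the eigencurve is the Zariski closure of the classical $l$-new points. By multiplying classical cusp forms with $p$-adic Eisenstein series, we show directly that the two trace maps at $l$ are jointly surjective on overconvergent cusp forms of finite slope. The argument needs neither completed cohomology nor Ihara's lemma, and it applies to the whole cuspidal eigencurve.
\end{abstract}
\maketitle

\section{Introduction}
This note uses the Eisenstein family to give a short proof of Newton's level raising theorem for the eigencurve \cite{New}. Let $p$ and $l$ be distinct primes and let $N\ge 1$ be divisible by neither. Write $D(N,l)$ for the reduced $p$-adic eigencurve of tame level $\Gamma_1(N)\cap\Gamma_0(l)$, built from $U_p$, $U_l$ and the operators $T_r,S_r$ for primes $r\nmid Npl$. It contains the cuspidal eigencurve $D(N,l)_\cusp$, and also the locus $D(N,l)_c$ on which the residual representation $\rhobar:\Gal(\overline{\Q}/\Q)\to\GL_2(\overline{\F}_p)$ is irreducible. For $*\in\{c,\cusp\}$, let $D(N,l)_*^\new$ consist of the points of $D(N,l)_*$ attached to an overconvergent eigenform (cuspidal, if $*=\cusp$) whose two traces to tame level $\Gamma_1(N)$ are zero. In section \ref{mainthm} we prove:

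\begin{theor}
For $*\in\{c,\cusp\}$, the locus $D(N,l)_*^\new$ is a closed subvariety of pure dimension $1$, and it coincides with the Zariski closure in $D(N,l)_*$ of the classical $l$-new points.
\end{theor}

The case $*=c$ is the main theorem of \cite{New}. It describes the image of Chenevier's $p$-adic Jacquet--Langlands map \cite{CheJL}. As explained in \cite{New}, it also amounts to level raising: a point of tame level $\Gamma_1(N)$ at which $T_l^2=(l+1)^2S_l$ gives a point of $D(N,l)$ where an old component meets a new one. The case $*=\cusp$ is stronger, since it allows $\rhobar$ to be reducible.

Newton's proof combines Ihara's lemma, Poincar\'e duality for completed homology and a freeness theorem of Emerton to show that the new part of completed homology is free over an Iwasawa algebra. It then applies the locally analytic Jacquet functor and compares the resulting eigenvariety with the eigencurve. He treats Shimura curves by completed cohomology in \cite{NewShim}, and definite quaternion algebras by a pairing with a dual space of automorphic forms in \cite{NewGeom,NewHilb}; the latter method allows reducible $\rhobar$. Paulin \cite{Pau}, who conjectured level raising of this kind, proves related results under further hypotheses, using Galois deformations and work of Emerton.

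We work with overconvergent modular forms throughout. The theorem follows quickly once the pair of trace maps $i^\dagger$ is known to be surjective on finite slope cusp forms of every weight $\kappa$. Composing $i^\dagger$ with the usual map onto the oldforms gives a $2\times2$ matrix of determinant $(l+1)^2-S_l^{-1}T_l^2$, which vanishes at exactly the points of interest. We twist this map by an Eisenstein series $E$ of weight $\kappa-k$, and apply it to classical cusp forms $g$ of weight $k$. The twist replaces $(l+1)^2$ by a number whose \emph{archimedean} size grows like $l^k$, so for large $k$ the matrix is invertible by Hecke's trivial bound. Surjectivity follows because the products $Eg$ approximate every overconvergent cusp form of weight $\kappa$.

The untwisted matrix, and the strategy of raising the level by controlling the cokernel of $i^\dagger$, come from Ribet \cite{Rib} and Diamond--Taylor \cite{DT}, and in families from \cite{NewGeom,NewHilb}. Multiplying by an Eisenstein series before taking a trace is a device of Serre \cite[\S3]{Ser}, who used it to remove $p$ from the level. Moving between weights with the Eisenstein family is Coleman's method \cite{ColBanach}, and Lemma \ref{katz} is a weak form of Katz's expansions \cite[Chapter 2]{Katz}. As far as we know, the twisted map and its use here are new.

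\section{Overconvergent modular forms}
We first fix notation and recall what we need from the foundations of the theory. Let $\W$ be the rigid space of continuous characters of $\Z_p^\times$. We write its group law additively and identify $k\in\Z$ with $z\mapsto z^k$. The identity component $\W^0$ consists of the characters trivial on roots of unity. It is an open disc with coordinate $\mu\mapsto\mu(1+2p)-1$, and its closed subdiscs centred at $0$ are subgroups. Coefficients are taken in a finite extension $K$ of $\Q_p$.

Let $X$ be the compactified modular curve of level $\Gamma_1(N)$. (For $N\le4$, sections on $X$ mean, as usual, invariant sections at an auxiliary full level prime to $Npl$. Taking invariants is exact in characteristic $0$, so this case needs no separate treatment.) Put $m=12(p-1)$, an element of $\W^0$, and let $A$ be the Eisenstein series of level $1$ and weight $m$ with constant term $1$. Its $q$-expansion is $1$ modulo $p$, so it lifts a power of the Hasse invariant. For rational $0\le v<1$ let $X(v)$ be the affinoid on which $|A|\ge p^{-v}$. Thus $X(0)$ is the ordinary locus.

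We use the following standard facts. See \cite{Pil}, and also \cite{AIS,AIP}, for the line bundles and their agreement with Coleman's definition of overconvergent forms, and \cite[\S2.2]{CM} for the Eisenstein family.
\begin{enumerate}
\item[(a)] For an affinoid $V\subset\W$ and small $v>0$ there is a line bundle $\omega^V$ on $X(v)\times V$, whose sections are the families of $v$-overconvergent forms over $V$. Its fibre $\omega^\kappa$ at $\kappa\in V$ is the usual power of $\omega$ when $\kappa\in\Z$. For $k\in\Z$ we have $\omega^\kappa\otimes\omega^k=\omega^{\kappa+k}$, also in families. Isogenies of degree prime to $p$ induce isomorphisms of these bundles, compatibly with such products, and the isogeny $[l]$ induces the scalar $\kappa(l)$.
\item[(b)] For $\mu\in\W^0$ there is an Eisenstein series $E_\mu$ of weight $\mu$ and tame level $1$, with
\[T_lE_\mu=(1+\mu(l)l^{-1})E_\mu .\]
Its $q$-expansion is congruent to $1$ modulo the maximal ideal. For an affinoid $V\subset\W^0$ and small $v>0$, the $E_\mu$ are the fibres of a nowhere vanishing section of $\omega^V$ on $X(v)\times V$.
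\end{enumerate}

Write $\cS_\kappa(N;v)$ for the Banach space of sections of $\omega^\kappa$ on $X(v)$ which vanish at the cusps, and $\cS_k^\cl$ for the classical cusp forms of weight $k$ and level $\Gamma_1(N)$ over $K$.

\begin{lemma}\label{katz}
Let $k\in\Z$ and $0<v'<v$, and let $(h_n)$ be a bounded sequence in $\cS_k(N;v)$. There are $g_n\in\cS^\cl_{k+nm}$ such that $h_n-g_n/A^n\to0$ in $\cS_k(N;v')$.
\end{lemma}
\begin{proof}
The level $1$ forms $c_4$ and $\Delta$, of weights $4$ and $12$, have no common zero in any characteristic. So the functions $x_1=c_4^{m/4}/A$ and $x_2=\Delta^{m/12}/A$ define a finite map from $X[1/A]$ to the affine plane, and $\max(|x_1|,|x_2|)=|A|^{-1}$. Hence $X(v)$ is the preimage of the polydisc $\mathbb{B}$ of radius $p^v$.

The sections of $\omega^k$ on $X[1/A]$ vanishing at the cusps form a finite $K[x_1,x_2]$-module, namely the increasing union $\bigcup_nA^{-n}\cS^\cl_{k+nm}$. Choose generators $s_1,\dots,s_d$, lying in the term with $n=n_0$, say. They also generate $\cS_k(N;v)$ over $\OO(\mathbb{B})$. By the open mapping theorem $h_n=\sum_jF_{n,j}s_j$, with the power series $F_{n,j}$ bounded in $\OO(\mathbb{B})$. For $n\ge n_0$, discard the monomials of total degree greater than $n-n_0$ from each $F_{n,j}$. What remains of $h_n$ lies in $A^{-n}\cS^\cl_{k+nm}$, and what we have discarded has norm $O(p^{-n(v-v')})$ on $X(v')$.
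\end{proof}

Now fix $\kappa\in\W(K)$. Choose $k_0\in\Z$ such that $\nu=\kappa-k_0$ lies in $\W^0$, and put $k_n=k_0+nm$.

\begin{proposition}\label{dense}
Let $f$ be an overconvergent cusp form of weight $\kappa$ and tame level $\Gamma_1(N)$. For every sufficiently small $v'>0$, all the $E_{\kappa-k_n}$ are defined on $X(v')$, and there are $g_n\in\cS^\cl_{k_n}$ with
\[E_{\kappa-k_n}\,g_n\longrightarrow f\quad\text{in }\cS_\kappa(N;v').\]
\end{proposition}
\begin{proof}
Let $V\subset\W^0$ be a closed disc centred at $0$ which contains $\nu$ and $m$. It is stable under translation by $m$, so by (a) and (b) the ratio
\[u(\mu)=AE_{\mu-m}/E_\mu\qquad(\mu\in V)\]
is a function on $X(v)\times V$ for small $v$. Each $u(\mu)$ has $q$-expansion congruent to $1$, so $|u-1|<1$ on $X(0)\times V$ by the $q$-expansion principle. In other words $|A|<1$ on the affinoid where $|u-1|\ge1$, and by the maximum principle $|A|$ is bounded away from $1$ there. After shrinking $v$ we therefore have $|u-1|<1$ on all of $X(v)\times V$. We may also assume $f\in\cS_\kappa(N;v)$. The functions
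\[u_n=u(\nu)\,u(\nu-m)\cdots u(\nu-(n-1)m)=A^nE_{\kappa-k_n}/E_\nu\]
now have absolute value $1$ at every point of $X(v)$.

It follows that $h_n=f/(E_\nu u_n)$ is a bounded sequence in $\cS_{k_0}(N;v)$. Given $0<v'<v$, take $g_n$ as in Lemma \ref{katz}. Then
\[f-E_{\kappa-k_n}g_n=E_\nu u_n\,(h_n-g_n/A^n)\longrightarrow0\quad\text{in }\cS_\kappa(N;v').\qedhere\]
\end{proof}

\section{Trace maps}
Let $Y$ be the compactified modular curve of level $\Gamma_1(N)\cap\Gamma_0(l)$. It classifies isogenies of degree $l$ between elliptic curves with $\Gamma_1(N)$-structure, and taking the source and the target gives finite flat maps $\pi_1,\pi_2:Y\to X$ of degree $l+1$. The preimages of $X(v)$ under the two maps are the same affinoid $Y(v)$, and the universal isogeny identifies $\pi_2^*\omega^\kappa$ with $\pi_1^*\omega^\kappa$. Write $\cS_\kappa(N,l;v)$ for the sections of this bundle on $Y(v)$ which vanish at the cusps. The pullbacks $\pi_j^*$ and the traces $\pi_{j*}$ are defined in families, preserve cusp forms, and commute with $U_p$ and with $T_r,S_r$ for $r\nmid Npl$.

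\begin{definition}
We put $i^\dagger=(\pi_{1*},\pi_{2*}):\cS_\kappa(N,l;v)\to\cS_\kappa(N;v)^2$, and use the same notation in families.
\end{definition}

Other normalisations of the two traces differ from these by invertible operators, and give the same kernel. Let $w_l$ be the Atkin--Lehner operator, defined by passing to the dual isogeny. The moduli description gives the familiar identities (compare \cite{CheJL})
\begin{equation}\label{AL}
\pi_2^*=w_l\pi_1^*,\qquad\pi_{2*}=\pi_{1*}w_l^{-1},\qquad w_l^2=\kappa(l)\langle l\rangle,\qquad lU_l+w_l=\pi_1^*\pi_{1*}w_l .
\end{equation}
They show that $\ker(i^\dagger)$ is stable under $w_l$, and that $U_l=-l^{-1}w_l$ on it. So this kernel is stable under all the Hecke operators used to build $D(N,l)$. On forms of weight $\kappa$ and tame level $\Gamma_1(N)$ we have the two commuting operators
\begin{equation}\label{TT}
T:=\pi_{1*}\pi_2^*=lT_l,\qquad T':=\pi_{2*}\pi_1^*=\kappa(l)^{-1}\langle l\rangle^{-1}T,
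\end{equation}
the last equality again coming from (\ref{AL}).

\begin{lemma}\label{twist}
Fix $\kappa\in\W(K)$. For every sufficiently large integer $k$ with $\kappa-k\in\W^0$, and every $v$ such that $E_{\kappa-k}$ is defined on $X(v)$, we have
\[(E_{\kappa-k}\,\cS_k^\cl)^2\subset i^\dagger\bigl(\cS_\kappa(N,l;v)\bigr).\]
\end{lemma}
\begin{proof}
Put $E=E_{\kappa-k}$. By (b), and (\ref{TT}) in weight $\kappa-k$, we have $TE=aE$ and $T'E=a'E$, where
\[a=l+\kappa(l)l^{-k},\qquad a'=1+\kappa(l)^{-1}l^{k+1}.\]
For $g_1,g_2\in\cS_k^\cl$ consider the form
\[F=\pi_2^*E\cdot\pi_1^*g_1+\pi_1^*E\cdot\pi_2^*g_2\in\cS_\kappa(N,l;v).\]
The projection formula gives
\[\pi_{1*}F=E\cdot(ag_1+Tg_2),\qquad\pi_{2*}F=E\cdot(T'g_1+a'g_2).\]
So it suffices to show that the matrix $\begin{pmatrix}a&T\\T'&a'\end{pmatrix}$ acts invertibly on $(\cS_k^\cl)^2$. Its entries commute, so we need only check that $aa'$ is not an eigenvalue of $TT'$ on $\cS_k^\cl$.

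Extend scalars along a fixed embedding of fields $K\hookrightarrow\C$. On complex cusp forms, each of $l^{-k/2}T$ and $l^{k/2}T'$ is a sum of $l+1$ slash operators preserving the norm $\sup_z\mathrm{Im}(z)^{k/2}|g(z)|$. Hence every eigenvalue of $TT'$ has complex absolute value at most $(l+1)^2$, whatever $k$ is. On the other hand $a\to l$ and $a'\to\infty$ in $\C$ as $k\to\infty$.
\end{proof}

For $h\ge0$, the compact operator $U_p$ cuts out subspaces $\cS_\kappa(N)^{\le h}\subset\cS_\kappa(N;v)$ and $\cS_\kappa(N,l)^{\le h}\subset\cS_\kappa(N,l;v)$ of slope at most $h$. They are finite dimensional and independent of the small $v>0$. The slope projectors onto them, both denoted by $e$, are continuous and commute with continuous $U_p$-equivariant maps \cite{ColBanach,Buz}.

\begin{theorem}\label{surj}
For every $\kappa\in\W(K)$ and $h\ge0$, the map $i^\dagger:\cS_\kappa(N,l)^{\le h}\to(\cS_\kappa(N)^{\le h})^2$ is surjective.
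\end{theorem}
\begin{proof}
Let $(f_1,f_2)$ lie in the target. By Proposition \ref{dense} and Lemma \ref{twist}, for small $v'>0$ there are $F_n\in\cS_\kappa(N,l;v')$ with $i^\dagger F_n\to(f_1,f_2)$. Applying $e$ gives $i^\dagger(eF_n)\to(f_1,f_2)$. The terms of this sequence lie in $i^\dagger(\cS_\kappa(N,l)^{\le h})$, which is finite dimensional and therefore closed.
\end{proof}

\section{The new part of the eigencurve}\label{mainthm}
We recall the local description of the cuspidal eigencurve and the density of its classical points.
\begin{enumerate}
\item[(c)] The curve $D(N,l)_\cusp$ has pure dimension $1$, and is admissibly covered by affinoids $\Sp(\T^{\mathrm{red}})$ of the following kind. There are a connected affinoid open $V=\Sp(R)\subset\W$ and an $h\ge0$ such that the module of families of cusp forms over $V$ has a slope $\le h$ decomposition. Its slope $\le h$ summand $M$ is finite projective over $R$, with fibres $M_\kappa=\cS_\kappa(N,l)^{\le h}$, and $\T\subset\End_R(M)$ is the $R$-algebra generated by the Hecke operators. See \cite{CM,Buz} and \cite[\S4]{Han}.
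\item[(d)] The points of integer weight $k\ge2$ and slope less than $k-1$ are Zariski dense in each irreducible component of $D(N,l)_\cusp$ (\cite{CM}, \cite[\S6.4]{CheFam}). An overconvergent cuspidal eigenform of such a weight and slope is a classical cusp form (\cite{ColCl,ColHigher}, \cite[\S2]{Bel}).
\end{enumerate}
Recall also that a classical cusp form is $l$-new precisely when $i^\dagger$ kills it, since the traces are, up to scalars, the Petersson adjoints of the pullbacks. The next lemma is well known; it reduces the case $*=c$ to the case $*=\cusp$.

\begin{lemma}\label{cuspidal}
Any overconvergent eigenform $f$ giving a point of $D(N,l)_c$ is cuspidal.
\end{lemma}
\begin{proof}
Let $\kappa$ be the weight of $f$. For a prime $r\equiv1\bmod Npl$, the operator $T_r$ multiplies the constant term at each cusp by $1+\kappa(r)r^{-1}$, and $rS_r$ acts by $\kappa(r)r^{-1}$, which reduces to $1$ in $\overline{\F}_p$. So if $f$ is not cuspidal then $\rhobar(\mathrm{Frob}_r)$ is unipotent for all such $r$. By Chebotarev's theorem the image of $\Gal(\overline{\Q}/\Q(\zeta_{Npl}))$ is then a $p$-group, so it fixes a non-zero subspace. The whole Galois group acts on the fixed subspace through an abelian quotient, and therefore preserves a line. This contradicts the irreducibility of $\rhobar$.
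\end{proof}

\begin{theorem}
For $*\in\{c,\cusp\}$, the locus $D(N,l)_*^\new$ is a closed subvariety of pure dimension $1$, and it coincides with the Zariski closure in $D(N,l)_*$ of the classical $l$-new points.
\end{theorem}
\begin{proof}
Suppose first that $*=\cusp$, and take $V,R,h,M,\T$ as in (c). Since $\pi_{1*}\pi_1^*=l+1$, the families of tame level $\Gamma_1(N)$ form a $U_p$-equivariant direct summand of those of tame level $\Gamma_1(N)\cap\Gamma_0(l)$. So they too have a finite projective slope $\le h$ summand $L$, with fibres $\cS_\kappa(N)^{\le h}$. By Theorem \ref{surj} and Nakayama's lemma there is an exact sequence
\[0\longrightarrow P\longrightarrow M\xrightarrow{\ i^\dagger\ }L^2\longrightarrow0,\]
in which $P$ is a $\T$-module. The sequence splits over $R$, because $L$ is projective. Hence $P$ is projective over $R$, and for every $\kappa\in V$ the fibre $P_\kappa$ is the whole kernel of $i^\dagger$ on $\cS_\kappa(N,l)^{\le h}$.

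A point of $\Sp(\T)$ of weight $\kappa$ thus lies in $D(N,l)_\cusp^\new$ if and only if it is in the support of $P_\kappa$, or equivalently in the support of $P$. The support of $P$ is $\Sp(\T')$, where $\T'$ is the image of $\T$ in $\End_R(P)$. This algebra is finite and torsion free over the Dedekind domain $R$, so all its irreducible components have dimension $1$. Therefore $D(N,l)_\cusp^\new$ is a closed subvariety of pure dimension $1$, that is, a union of irreducible components of $D(N,l)_\cusp$.

This subvariety contains every classical $l$-new point. By (d), the points of integer weight $k\ge2$ and slope less than $k-1$ are Zariski dense in it. Each of them comes from a cuspidal eigenform killed by $i^\dagger$, which is classical by (d), and so is a classical $l$-new form. This proves the theorem for $*=\cusp$.

Finally, $\rhobar$ is constant on connected components of $D(N,l)$. Together with Lemma \ref{cuspidal}, this shows that $D(N,l)_c$ is a union of connected components of $D(N,l)_\cusp$ and that $D(N,l)_c^\new=D(N,l)_c\cap D(N,l)_\cusp^\new$. The case $*=c$ follows.
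\end{proof}

\end{document}
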